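\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathcal A}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Three distances in spectra of quadratic Pisot units:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X^m(\beta)$ be the set of values at $\beta$ of the polynomials with coefficients in $\{0,1,\dots,m\}$. Mas\'akov\'a, Pastir\v c\'akov\'a and Pelantov\'a showed that if $\beta$ is a quadratic Pisot unit and $m>\beta-1$, then the gaps of $X^m(\beta)$ eventually take at most three values, one being the sum of the other two. We give a short proof which assumes nothing about $\beta$-expansions, cut-and-project sequences or interval exchanges. We then deduce the frequencies of the gaps and the description of spectra with a negative base or with digits of both signs.
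\end{abstract}

\section{Introduction}

Given a real base $\beta>1$ and a positive integer $m$, the spectrum of $\beta$ is the set
$$
X^m(\beta)=\Big\{\sum_{i=0}^n a_i\beta^i : n\in\N,\ a_i\in\{0,1,\dots,m\}\Big\}=\{0=y_0<y_1<\cdots\}\,.
$$
Questions about its gaps $y_{k+1}-y_k$ go back to Erd\H{o}s, Jo\'o and Komornik in 1990~\cite{EJK}. In 2000, Komornik, Loreti and Pedicini~\cite{KLP} found the lower limit of the gaps for the golden ratio and all $m$. The same was done for every quadratic Pisot unit by Komatsu~\cite{Komatsu} and by Borwein and Hare~\cite{BH}.

Concerning the whole gap sequence, Feng and Wen~\cite{FW} proved in 2002 that it is substitutive when $\beta$ is a Pisot number and $m>\beta-1$. In 2004, Hare~\cite{Hare} listed the gaps and their frequencies for the golden ratio. Mas\'akov\'a, Pastir\v c\'akov\'a and Pelantov\'a~\cite{MPP} found a flaw in his argument, confirmed his conclusion, and established the following general result.

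\begin{thm}[\cite{MPP}]\label{t:1}
For every quadratic Pisot unit $\beta$ and every integer $m>\beta-1$ there are $\Delta_1,\Delta_2>0$ such that
$$
y_{k+1}-y_k\in\{\Delta_1,\Delta_2,\Delta_1+\Delta_2\}\quad\text{for all but finitely many }k\,.
$$
\end{thm}

The proof in~\cite{MPP}, the only one we know of, places the spectrum between two cut-and-project sets. For this it builds a digit transformation in the conjugate base, locates its attractor, and describes the digit strings of the points missing from the spectrum, separately for the two families of units. It also relies on earlier theorems about $\beta$-integers~\cite{BFGK,Frougny} and about distances in cut-and-project sets~\cite{GMP,MaPaPe}.

We keep the comparison with cut-and-project sets, but need none of these tools. Repeated integer division by $\beta$ shows that the spectrum contains all large points of $\Z[\beta]$ whose conjugates lie in one interval of length $\beta$. Appending digits enlarges this interval without creating holes, so the missing points never have to be examined. The three distances are then read off from a basis of $\Z[\beta]$. The complete proof is in Sections~\ref{sec:cap}--\ref{sec:classical}, and the origin of the individual ideas is discussed in Section~\ref{sec:comments}.

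The second theorem of~\cite{MPP} concerns the modified spectra
$$
X^\A(\alpha)=\Big\{\sum_{i=0}^n a_i\alpha^i : n\in\N,\ a_i\in\A\Big\}\,.
$$

\begin{thm}[\cite{MPP}]\label{t:2}
Let $\beta$ be a quadratic Pisot unit and $\A\ni0$ a finite set of more than $\beta$ consecutive integers. Suppose that $\alpha=-\beta$, or that $\alpha=\beta$ and $\{-1,0,1\}\subset\A$. Then all gaps of $X^\A(\alpha)$ belong to a set $\{\Delta_1,\Delta_2,\Delta_1+\Delta_2\}$ with $\Delta_1,\Delta_2>0$, and their two-sided sequence codes an orbit of an exchange of three intervals.
\end{thm}

In Section~\ref{sec:modified} we derive it from the classical case by shifting the digits; the convention at the end-points of the exchanged intervals is specified there. The frequencies are computed in Section~\ref{sec:freq}. Neither section is needed for Theorem~\ref{t:1}.

\section{Cut-and-project sets}\label{sec:cap}

Throughout, $\beta$ is a quadratic Pisot unit and $x\mapsto x'$ is the conjugation of $\Q(\beta)$. Thus $\beta'=\pm1/\beta$ and $\beta+\beta'\in\Z$. Consequently $\beta\geq\frac12(1+\sqrt5)>\frac32$, and $\beta$ is invertible in the ring $\Z[\beta]=\Z+\Z\beta'$. The assumption $m>\beta-1$ means $m\geq\lfloor\beta\rfloor$.

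The cut-and-project set with a bounded interval $J$ as its window is
$$
\Sigma(J)=\{x\in\Z[\beta] : x'\in J\}\,.
$$
Put
\begin{equation}\label{eq:lr}
\ell=\sum_{i\geq0}\min\{0,m\beta'^{\,i}\}\,,\qquad
r=\sum_{i\geq0}\max\{0,m\beta'^{\,i}\}\,,\qquad
L=r-\ell=\frac{m\beta}{\beta-1}\,.
\end{equation}
The series for $r$ has infinitely many positive terms, so a comparison term by term gives
\begin{equation}\label{eq:upper}
X^m(\beta)\subset\Sigma(\Omega)\,,\quad\text{where }\ \Omega=[\ell,r)\,.
\end{equation}
For $\delta>0$ we write $\Omega_\delta=[\ell+\delta,r-\delta]$.

\section{Spectrum is close to a cut-and-project set}\label{sec:close}

The aim of this section is a partial converse of~\eqref{eq:upper}. We begin with a window of length $\beta$.

\begin{lem}\label{l:seed}
Let $I=[-c,\beta-c)$, where $c=0$ if $\beta'>0$ and $c=\frac12$ if $\beta'<0$. Every $x\in\Sigma(I)$ with $x\geq\beta$ belongs to $X^m(\beta)$.
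\end{lem}

\begin{proof}
Write $x=n_0-\beta'n_1$ with $n_0,n_1\in\Z$. Then $n_1>0$, because $(\beta-\beta')n_1=x-x'>0$. The condition $x'=n_0-\beta n_1\in I$ is the case $i=0$ of
$$
n_{i+1}=\Big\lfloor\frac{n_i+c}{\beta}\Big\rfloor\,,
$$
and we use this formula to define $n_2,n_3,\dots$. Since $\beta>\frac32$, the integers $n_1,n_2,\dots$ decrease strictly until they reach $0$, where they stay. Hence the numbers $x_i=n_i-\beta'n_{i+1}$ lie in $\Sigma(I)$, start with $x_0=x$, and eventually vanish. By telescoping, $x$ is the finite sum $\sum a_i\beta^i$, where
$$
a_i=x_i-\beta x_{i+1}=n_i-(\beta+\beta')n_{i+1}+\beta\beta'n_{i+2}\in\Z\,.
$$
Conjugation gives $a_i=x_i'-\beta'x_{i+1}'\in I-\beta'I$. If $\beta'=1/\beta$, this says $-1<a_i<\beta$. If $\beta'=-1/\beta$, then $\beta-1/\beta=\lfloor\beta\rfloor$ and
$$
-1<-\tfrac12\big(1+\tfrac1\beta\big)\leq a_i<\big(\beta-\tfrac12\big)\big(1+\tfrac1\beta\big)<\beta-\tfrac1\beta+1\,.
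$$
In both cases $0\leq a_i\leq\lfloor\beta\rfloor\leq m$.
\end{proof}

\begin{prop}\label{p:lower}
For every $\delta>0$, all sufficiently large elements of $\Sigma(\Omega_\delta)$ belong to $X^m(\beta)$.
\end{prop}

\begin{proof}
Let $\A=\{0,\dots,m\}$. If $J$ is a semi-closed interval of length at least $\beta$, then $\beta'J$ has length at least $1$, so its translates by consecutive integers leave no holes. Thus $\A+\beta'J$ is again a semi-closed interval, of length at least $m+1>\beta$. By induction, each of the sets
$$
I_n=\A+\beta'\A+\cdots+\beta'^{\,n-1}\A+\beta'^{\,n}I
$$
is an interval. As $0\in I$, it contains the sums of the first $n$ terms of both series in~\eqref{eq:lr}. We can therefore fix $n$ with $\Omega_\delta\subset I_n$.

Let $x\in\Sigma(\Omega_\delta)$. Then $x'\in u'+\beta'^{\,n}I$ for one of the finitely many numbers $u=\sum_{i<n}a_i\beta^i$ with $a_i\in\A$. Since $\beta$ is a unit, $y=(x-u)/\beta^n$ lies in $\Sigma(I)$. If $x$ is large enough, then $y\geq\beta$, and $y\in X^m(\beta)$ by Lemma~\ref{l:seed}. Hence $x=u+\beta^ny\in X^m(\beta)$.
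\end{proof}

\section{Distances in classical spectra}\label{sec:classical}

Let us first choose $\Delta_1$ and $\Delta_2$. Take the integer $h\geq0$ with $1<L\beta^{-h}\leq\beta$, and then $j\in\{1,\dots,\lfloor\beta\rfloor\}$ with
\begin{equation}\label{eq:hj}
\max\{1,\beta-j\}<L\beta^{-h}\leq\beta-j+1\,.
\end{equation}
The positive numbers $\beta^{-h}$ and $\beta^{-h}(j-\beta')$ form a basis of $\Z[\beta]$ over $\Z$. Their conjugates have opposite signs and moduli $\beta^h$ and $\beta^h(\beta-j)$. Call the two numbers $\Delta_1,\Delta_2$, in the order for which $\Delta_2'<0<\Delta_1'$. By~\eqref{eq:hj}, for every sufficiently small $\delta>0$ we have
\begin{equation}\label{eq:basis}
\Delta_1'-\Delta_2'\geq L\qquad\text{and}\qquad \delta\leq|\Delta_i'|\leq L-2\delta\quad(i=1,2)\,.
\end{equation}

\begin{lem}\label{l:gaps}
Let $\Omega$ be an open or semi-closed interval with end-points $\ell$ and $r=\ell+L$, and let $\delta>0$ satisfy~\eqref{eq:basis}. Suppose that $x\in Y\subset\Sigma(\Omega)$ and that $Y$ contains every element of $\Sigma(\Omega_\delta)$ greater than $x$. Then the successor of $x$ in $Y$ exists and is one of $x+\Delta_1$, $x+\Delta_2$, $x+\Delta_1+\Delta_2$.
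\end{lem}

\begin{proof}
We first check that one of these three points is in $Y$. We have $x'+\Delta_1'\geq\ell+\delta$ and $x'+\Delta_2'\leq r-\delta$. So if neither of the first two points is in $Y$, then $x'+\Delta_1'>r-\delta$ and $x'+\Delta_2'<\ell+\delta$. It follows that
$$
\ell+\delta\leq r-\delta+\Delta_2'<x'+\Delta_1'+\Delta_2'<\ell+\delta+\Delta_1'\leq r-\delta\,,
$$
and the third point is in $Y$.

Let $z$ be the least of the three points that belongs to $Y$. We show that every $y\in Y$ with $y>x$ satisfies $y\geq z$. Write $y-x=a\Delta_1+b\Delta_2$ with $a,b\in\Z$. If $ab<0$, then $|y'-x'|\geq\Delta_1'-\Delta_2'\geq L$, which is impossible for two points of $\Omega$. Hence $a,b\geq0$. If both are positive, then $y\geq x+\Delta_1+\Delta_2\geq z$. Otherwise $y=x+n\Delta_i$ with $n\geq1$, and it suffices to see that $x+\Delta_i\in Y$. This is clear for $n=1$. For $n\geq2$, the point $x'+\Delta_i'$ lies between $x'$ and $y'$ at distance at least $\delta$ from both, so it lies in $\Omega_\delta$.
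\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By~\eqref{eq:upper} and Proposition~\ref{p:lower}, Lemma~\ref{l:gaps} applies to $Y=X^m(\beta)$ and $x=y_k$ for all sufficiently large $k$.
\end{proof}

\section{Modified spectra}\label{sec:modified}

Let $\alpha$ and $\A=\{a,\dots,b\}$ be as in Theorem~\ref{t:2}, and put $m=b-a$. The window is now given by
$$
\ell=\sum_{i\geq0}\min\{a\alpha'^{\,i},b\alpha'^{\,i}\}\,,\qquad
r=\sum_{i\geq0}\max\{a\alpha'^{\,i},b\alpha'^{\,i}\}\,,\qquad
\Omega=(\ell,r)\cup\{0\}\,.
$$
Since $\ell\leq0\leq r$, the set $\Omega$ is an open or semi-closed interval. Its length is again $L=m\beta/(\beta-1)$, so we keep $\Delta_1,\Delta_2$ from Section~\ref{sec:classical}. The next lemma takes the place of Lemma~\ref{l:seed}.

\begin{lem}\label{l:seed2}
There is a semi-closed interval $J_0$ of length $\beta$ with $\Sigma(J_0)\subset X^\A(\alpha)$.
\end{lem}

\begin{proof}
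As $X^{-\A}(\alpha)=-X^\A(\alpha)$, we may assume $-a\leq b$. Put $q=\lfloor\beta\rfloor$, so that $q\leq b-a\leq2b$. Define a sequence $(s_i)$ of non-negative integers with period $2$ by
$$
\begin{array}{ll}
s_0=\min\{-a,q\},\quad s_1=q-s_0 &\quad\text{if }\alpha=-\beta\,,\\[1mm]
s_0=s_1=\min\{-a,\lfloor q/2\rfloor\} &\quad\text{if }\alpha=\beta>2\,,\\[1mm]
s_0=1,\quad s_1=0 &\quad\text{if }\alpha=\beta<2\,.
\end{array}
$$
In each case $0<s_0+s_1\leq q$, and
\begin{equation}\label{eq:shift}
\sum_{i<n}(c_i-s_i)\beta^i\in X^\A(\alpha)\quad\text{whenever }c_i\in\{0,\dots,q\}\,.
\end{equation}
Indeed, the coefficient of $\alpha^i$ in this sum lies in $[-s_0,q-s_0]\subset[a,b]$ in the first two cases, and in $[-1,1]$ in the third.

The numbers $\sigma_n=\sum_{i<n}s_i\beta^i$ tend to infinity, while $\sigma_n'$ tends to a finite limit $\sigma$. Let $n$ run through a parity class on which $s_{n-1}\leq s_{n-2}$. Then
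$$
\frac{\sigma_n}{\beta^n}\leq\frac{s_{n-1}\beta+s_{n-2}}{\beta^2-1}\leq\frac{q}{2(\beta-1)}<1\,.
$$
The last inequality follows from $q<\beta$ if $\beta>2$, and from $q=1$ and $\beta>\frac32$ otherwise.

The window of $X^q(\beta)$ has length $q\beta/(\beta-1)>\beta$, so its interior contains a semi-closed interval $J$ of length $\beta$. Put $J_0=J-\sigma$ and let $x\in\Sigma(J_0)$. Then $x+\sigma_n\to\infty$ and $(x+\sigma_n)'\to x'+\sigma\in J$. For large $n$, Proposition~\ref{p:lower} gives $x+\sigma_n\in X^q(\beta)$, and the above estimate gives $x+\sigma_n<\beta^n$. Thus $x+\sigma_n=\sum_{i<n}c_i\beta^i$ with $c_i\in\{0,\dots,q\}$, and $x\in X^\A(\alpha)$ by~\eqref{eq:shift}.
\end{proof}

\begin{prop}\label{p:modified}
Under the assumptions of Theorem~\ref{t:2}, $X^\A(\alpha)=\Sigma(\Omega)$.
\end{prop}

\begin{proof}
Put $J_{n+1}=\A+\alpha'J_n$. As in the proof of Proposition~\ref{p:lower}, these sets are intervals, and their end-points tend to $\ell$ and $r$. By induction,
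$$
\Sigma(J_{n+1})=\A+\alpha\Sigma(J_n)\subset X^\A(\alpha)\,.
$$
Together with $0\in X^\A(\alpha)$, this gives $\Sigma(\Omega)\subset X^\A(\alpha)$.

Conversely, every $x\in X^\A(\alpha)$ has $x'\in[\ell,r]$. If $x'$ is an end-point, the digits of $x$ agree with those of the series defining it. They then have period $2$ and eventually vanish, so $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Proposition~\ref{p:modified}, Lemma~\ref{l:gaps} applies at every point $x$ of $X^\A(\alpha)$, which gives the three values. Applied to $-\A$, it shows that every point also has a predecessor.

The sets $\Omega^1=\Omega\cap(\Omega-\Delta_1')$ and $\Omega^2=\Omega\cap(\Omega-\Delta_2')$ are an initial and a final segment of $\Omega$. They are disjoint by~\eqref{eq:basis}. Let $\Omega^3$ be the interval between them, which may be degenerate. For $i=1,2$, we have $x+\Delta_i\in X^\A(\alpha)$ exactly when $x'\in\Omega^i$. Hence the gap after $x$ is $\Delta_1$, $\Delta_1+\Delta_2$ or $\Delta_2$ according as $x'$ lies in $\Omega^1$, $\Omega^3$ or $\Omega^2$. The successor of $x$ thus has conjugate $T(x')$, where
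$$
T(t)=\begin{cases}
t+\Delta_1' &\text{for }t\in\Omega^1,\\
t+\Delta_1'+\Delta_2' &\text{for }t\in\Omega^3,\\
t+\Delta_2' &\text{for }t\in\Omega^2.
\end{cases}
$$
This map rearranges the three intervals inside $\Omega$ in reverse order, and the gap sequence codes the orbit of $0$.
\end{proof}

The window $\Omega$ is the same as in~\cite{MPP}, where exchanged intervals are normalized to be closed on the left. Here the cut points $r-\Delta_1'$ and $\ell-\Delta_2'$ are assigned as $\Omega$ dictates; if $\Omega$ is open, both belong to the middle interval. The orbit meets each cut point at most once.

\section{Values of distances and frequencies}\label{sec:freq}

For the frequencies we use Weyl's theorem~\cite{Weyl}: the multiples of an irrational number are uniformly distributed modulo $1$.

\begin{thm}[\cite{MPP}]\label{t:3}
Let $\beta$ be a quadratic Pisot unit and $\A\ni0$ a set of $m+1>\beta$ consecutive integers. Put $L=m\beta/(\beta-1)$ and let $h,j$ satisfy~\eqref{eq:hj}. All but finitely many gaps of $X^\A(\pm\beta)$ are equal to
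$$
\frac1{\beta^h}\,,\qquad\frac{j-\beta'}{\beta^h}\qquad\text{or}\qquad\frac{j+1-\beta'}{\beta^h}\,,
$$
and the respective frequencies are
$$
1-\frac{\beta^h}{L}\,,\qquad 1-\frac{\beta^h(\beta-j)}{L}\,,\qquad\frac{\beta^h(\beta-j+1)}{L}-1\,.
$$
\end{thm}

\begin{proof}
Up to reflection, the spectrum $X$ is either classical or covered by Theorem~\ref{t:2}, so the values have already been found. By reflection again, it suffices to count gaps in $[0,\infty)$.

For every bounded interval $J$,
\begin{equation}\label{eq:count}
\#\big(\Sigma(J)\cap[0,R]\big)=\frac{|J|\,R}{\beta-\beta'}+o(R)\qquad(R\to\infty)\,.
\end{equation}
To see this, we may assume $|J|<1$. An integer $n_1$ yields one point $x=n_0-\beta'n_1$ of $\Sigma(J)$ if $-\beta n_1\in J+\Z$, and none otherwise. Since $x=(\beta-\beta')n_1+O(1)$, Weyl's theorem gives~\eqref{eq:count}.

The set $X$ lies in $\Sigma(\Omega)$ and contains all large points of $\Sigma(\Omega_\delta)$ for every $\delta>0$. By~\eqref{eq:count}, the points of $X$ with conjugate in an interval $J\subset\Omega$ therefore have frequency $|J|/L$. Let $\delta$ satisfy~\eqref{eq:basis} and let $x\in X$ be large. Lemma~\ref{l:gaps} determines the gap after $x$ in the following cases.
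\begin{itemize}
\item If $x'<r-\Delta_1'-\delta$, then $x+\Delta_1\in X$ and $x+\Delta_2\notin X$, so the gap is $\Delta_1$.
\item If $x'>\ell-\Delta_2'+\delta$, then $x+\Delta_2\in X$ and $x+\Delta_1\notin X$, so the gap is $\Delta_2$.
\item If $r-\Delta_1'<x'<\ell-\Delta_2'$, then neither point is in $X$, so the gap is $\Delta_1+\Delta_2$.
\end{itemize}
These cases cover $\Omega$ except for two intervals of length $\delta$. Letting $\delta\to0$, we find that $\Delta_i$ has frequency $1-|\Delta_i'|/L$ and that $\Delta_1+\Delta_2$ has frequency $(|\Delta_1'|+|\Delta_2'|)/L-1$.
\end{proof}

\section{Comments}\label{sec:comments}

\begin{itemize}
\item The three theorems, the windows, and the statements of Propositions~\ref{p:lower} and~\ref{p:modified} are due to~\cite{MPP}; our contribution is the shorter route to them. It is also shown there that, in general, infinitely many positive points of $\Sigma(\Omega)$ are missing from $X^m(\beta)$. The margin $\delta$ in Proposition~\ref{p:lower} is thus necessary.

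\item The statement of Lemma~\ref{l:seed} is contained in the description of $\beta$-integers by Burd\'ik, Frougny, Gazeau and Krejcar~\cite{BFGK}. The device used to prove it, replacing a digit algorithm by a rounded integer recurrence, is that of shift radix systems~\cite{ABBPT}, here in dimension one and with an offset. See~\cite{KT} for their history and variants.

\item Hejda and Pelantov\'a~\cite{HP} pass from a small window to the full one by adding digits, for a class of cubic complex Pisot units. The contractions $t\mapsto a+\beta't$ are used to compare spectra and related sets with cut-and-project sets by Hare, Mas\'akov\'a and V\'avra~\cite{HMV} and by Bandt and Meyer~\cite{BM}. The proof of Proposition~\ref{p:lower} is in the same spirit.

\item Lemma~\ref{l:gaps} adapts the classical three-gap argument of Slater~\cite{Slater}; for cut-and-project sets see~\cite{GMP}, and for the explicit distances~\cite{MaPaPe}. Running it with a margin lets us treat the spectrum directly. This also excludes gaps such as $2\Delta_1$, which could a priori arise when points are deleted from $\Sigma(\Omega)$.

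\item The proof of Theorem~\ref{t:1} is effective. The tails of the series in~\eqref{eq:lr} are at most $L\beta^{-n}$ in modulus. So if $\delta$ satisfies~\eqref{eq:basis} and $\beta^n\geq L/\delta$, no exceptional gap starts at a point $y_k\geq\beta^{n+1}+m(\beta^n-1)/(\beta-1)$.
\end{itemize}

\end{document}
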